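\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Determinantal formulas and boundary curves for stable polynomials in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

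\begin{document}

\begin{abstract}
We show that a polynomial in two variables has no zeros in the open unit ball if and only if it divides $\det(I-K\Delta(z))$, where $K$ is a contraction and $\Delta(z)$ is a direct sum of copies of the row and the column with entries $z_1,z_2$. No extra factor is needed when the polynomial has finitely many zeros on the sphere. The theorem fails in three variables. We also classify the irreducible stable polynomials with infinitely many zeros on the sphere, answering a question of Knese, Pascoe and Sola. Their zero curves are self-polar and are determined by the real normalization and the cusps. In genus zero the cusps can be prescribed freely.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is stable with respect to a domain if it has no zeros there. For the bidisk, all stable polynomials can be written down at once. By a theorem of Kummert \cite{Kummert}, in the form proved in \cite{GKVW1}, those with $p(0)=1$ are exactly the determinants
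\[
\det\big(I-K(z_1I_m\oplus z_2I_n)\big),\qquad \|K\|\le1 .
\]
This article gives a global description of the same kind for the unit ball $\B_2\subset\C^2$. From now on \emph{stable} means zero-free in the open ball, and a \emph{boundary zero} is a zero on $\partial\B_2$.

Knese, Pascoe and Sola \cite{KPS} described stable polynomials near a boundary zero and pointed to two global problems. The first is to construct stable polynomials with nontrivial boundary behavior. The obvious determinants do not help: if $(A_1,A_2)$ is a row contraction, then every boundary zero of $\det(I-z_1A_1-z_2A_2)$ comes from a linear factor \cite[Section 4.5]{KPS}. The second is to characterize the irreducible stable polynomials with infinitely many boundary zeros \cite[Question 1.4]{KPS}.

The first difficulty disappears when rows and columns are used together. For $m,n\geq0$ let
\[
\Delta(z)=\begin{pmatrix}z_1&z_2\end{pmatrix}^{\oplus m}\oplus\begin{pmatrix}z_1\\ z_2\end{pmatrix}^{\oplus n}:\ \C^{2m+n}\to\C^{m+2n}.
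\]
Since $\|\Delta(z)\|\le|z|$, the polynomial $\det(I-K\Delta(z))$ is stable for every contraction $K$ of the appropriate size.

\begin{example}
Take $m=n=1$. The contractions
\[
K=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}
\quad\text{and}\quad
K=\begin{pmatrix}0&1&0\\ \frac12&0&\frac12\\ \frac12&0&\frac12\end{pmatrix}
\]
give $1-z_1^2-z_2^2$ and $1-z_2-\frac12z_1^2$. Both are irreducible. The first has a circle of boundary zeros, and the second has a single degenerate one. $\diamondsuit$
\end{example}

Our main theorem says that this construction accounts for everything.

\begin{restatable}{theorem}{detthm}\label{detthm}
Let $p\in\C[z_1,z_2]$ with $p(0)=1$. Then $p$ has no zeros in $\B_2$ if and only if
\[
p(z)q(z)=\det(I-K\Delta(z))
\]
for some $m,n$, some contraction $K$, and some polynomial $q$ with no zeros in $\overline{\B_2}$. If $p$ is stable and has finitely many boundary zeros, then one can take $q=1$.
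\end{restatable}

There is no restriction on the singularities of the zero set or on its order of contact with the sphere. By B\'ezout's theorem, the denominator of a bounded rational function on $\B_2$ in lowest terms has finitely many boundary zeros. So every such denominator is a constant times $\det(I-K\Delta(z))$.

The theorem is sharp in two ways. There is a stable cubic with a curve of boundary zeros for which $q$ cannot be removed (Example \ref{ex:cubic}). In three variables, the stable polynomial $1-3\sqrt3z_1z_2z_3$ divides no determinant built from rows and columns (Example \ref{ex:three}).

The closest earlier results are due to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman. They obtain contractive determinantal formulas on the ball and other domains, first with an extra factor \cite{GKVW2} and then without one \cite{GKVW3}, for polynomials with no zeros on the \emph{closed} domain. Boundary zeros are the whole difficulty here, and they cannot be reached by taking limits, because the sizes of the matrices are unbounded even for cubics (Example \ref{ex:cubic}).

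We turn to the second problem. View $\B_2$ as the subset $\{[Z,Z]<0\}$ of $\PP^2$, where $z_j=Z_j/Z_0$ and
\[
[Z,W]=Z_1\bar W_1+Z_2\bar W_2-Z_0\bar W_0 .
\]
Automorphisms of the ball are then the projective maps preserving this form. The line $\{Z:[Z,W]=0\}$ is the \emph{polar} of $W$, and $W$ is its \emph{pole}.

A \emph{marked real curve} $(X,\sigma,R)$ consists of a compact Riemann surface $X$, an antiholomorphic involution $\sigma$ with nonempty fixed set $\Lambda$, and an effective divisor $R$ on $X\setminus\Lambda$. A \emph{model} for it is a multivalued holomorphic map $\gamma:X\to\PP^2$, defined on the universal cover and with monodromy in the automorphism group of $\B_2$, such that
\begin{itemize}
\item $\gamma$ avoids $\B_2$ and meets $\partial\B_2$ exactly over $\Lambda$, and
\item the ramification (cusp) divisor of $\gamma$ is $R$.
\end{itemize}

\begin{restatable}{theorem}{curvethm}\label{curvethm}
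Every marked real curve has a model, and the model is unique up to automorphisms of $\B_2$. An irreducible polynomial $p$ is stable with infinitely many boundary zeros if and only if its projective zero curve is the image of a single-valued model.

In that case the normalization $\gamma:X\to\PP^2$ of the zero curve is a model, the tangent line at $x$ is the polar of $\gamma(\sigma x)$, and
\[
\deg p=\deg R+2-2\,\mathrm{genus}(X).
\]
\end{restatable}

On the Riemann sphere there is no monodromy, so the parameters are free.

\begin{restatable}{corollary}{ratcor}\label{ratcor}
Given $d\geq2$ and any $d-2$ points of $\PP^1\setminus\T$, repetitions allowed, there is a rational map $\gamma:\PP^1\to\PP^2\setminus\B_2$ ramified exactly at these points with $\gamma^{-1}(\partial\B_2)=\T$. It has degree $d$ and is unique up to automorphisms of $\B_2$. Every rational curve that avoids $\B_2$ and meets $\partial\B_2$ in an infinite set arises this way. If no two of the points are reflections of each other in $\T$, then $\gamma$ is birational onto its image.
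\end{restatable}

Thus in each degree $d\ge4$ there is a $(2d-7)$-parameter family of inequivalent irreducible stable polynomials with a curve of boundary zeros. Up to automorphisms, the only examples of degree two and three are $1-2z_1z_2$ and $1-\frac{3\sqrt3}{2}z_1^2z_2$. In positive genus the monodromy condition is implicit, and we leave the following open.

\begin{question}
Which marked real curves of positive genus, if any, have a single-valued birational model?
\end{question}

Several ideas are borrowed. Section \ref{sec:local} recasts the local theory of \cite{KPS} in the form we need, and the averaging argument there also appears in Vavitsas' study of boundary zero sets \cite{Vav}. Section \ref{sec:sos} combines Quillen's theorem \cite{Quillen} with a local-global argument in the style of Scheiderer \cite{Sch}. Section \ref{sec:det} uses a lurking contraction as in \cite{GKVW2}, the link between determinants and line bundles on curves \cite{Vin}, and coprime factorizations as in control theory \cite{Vid}. Theorem \ref{curvethm} is modeled on Heins' theorem that a finite Blaschke product is determined by its critical points, which can be arbitrary \cite{Heins}. Heins' curvature equation is replaced by a Toda system; see \cite{LM} for existence and uniqueness results for closely related systems.

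\tableofcontents

\section{Boundary zeros}\label{sec:local}

Write $[Z]=[Z,Z]$. If $\gamma$ is a nonconstant holomorphic map into $\PP^2$, we use the same letter for a local non-vanishing lift to $\C^3$ and put $k=[\gamma]$. The function $k$ is well defined up to a positive factor. A \emph{normal field} is an antiholomorphic $\C^3$-valued function $\eta$ with $[\gamma,\eta]=0$. The pole of the tangent line is an antiholomorphic map $\gamma^{\#}$, and it is represented by a normal field.

\subsection{A local normal form}
Suppose $\gamma(t)$ is injective near $t=0$, with $k\geq0$ and $k(0)=0$. Choose linear coordinates adapted to the Siegel half-space, so that $[Z]=|Z_1|^2-\Im(Z_2\bar Z_0)$ and $\gamma=(1,s,w)$ with $s(0)=w(0)=0$. Then
\[
k=|s|^2-\Im w\geq0 .
\]
This forces $s\not\equiv0$. After rotating $s$ and changing $t$, it also forces
\[
s=t^M,\qquad w=ias^2+O(t^{2M+1}),\qquad 0\le a\le1 .
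\]
The normal fields are given by $\bar\eta=(\alpha,\beta,\alpha w-2i\beta s)$ with $\alpha,\beta$ arbitrary holomorphic functions, and a direct computation gives
\begin{equation}\label{normal}
[\eta]=|\alpha\bar s-\beta|^2-|\alpha|^2k .
\end{equation}
The field $\gamma^{\#}$ corresponds to $\alpha=1$, $\beta=\frac1{2i}\,dw/ds$. Hence
\begin{equation}\label{sharp}
\gamma^{\#}(0)=\gamma(0),\qquad [\gamma^{\#}]=|\partial_sk|^2-k .
\end{equation}

\begin{lemma}\label{local}
One of the following holds near $t=0$.
\begin{enumerate}
\item (isolated type) There are an integer $N\geq1$, a holomorphic $S(t)$ with $S(0)=0$, and a real analytic Hermitian matrix $H$ with $H(0)=\diag(\frac12,h)$, $h>0$, such that
\[
k=\bff^*H\bff,\qquad \bff=\begin{pmatrix}\bar s-S\\ s^N\end{pmatrix}.
\]
\item (curve type) $M=1$, and $k$ is a positive real analytic multiple of the square of a defining function of a smooth arc. Moreover $k=u|\partial_sk|^2$ with $u$ real analytic and $u(0)=\frac12$.
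\end{enumerate}
\end{lemma}

Our isolated type includes the basic type of \cite{KPS}.

\begin{proof}
If $a<1$, put $S=-iw/s$. Then
\[
k=\tfrac12|\bar s-S|^2+\tfrac12\big(1-|S/s|^2\big)|s|^2,
\]
and $S/s$ is holomorphic with value $a$ at $0$. This is (1) with $N=1$.

Suppose $a=1$. Split $w=w_0(s)+w_1(t)$, where $w_0$ collects the powers of $t$ divisible by $M$. The function $k_0(s)=|s|^2-\Im w_0(s)$ is the average of $k$ over the $M$ roots of $t^M=s$. So $0\le k\le Mk_0$ and
\begin{equation}\label{average}
|\Im w_1|=|k-k_0|\le Mk_0 .
\end{equation}
Write $s=s_1+is_2$, so that $k_0=2s_2^2+O(|s|^3)$. The equation $\partial k_0/\partial s_2=0$ defines an analytic arc $\Gamma$ tangent to the real axis. Let $S(s)=s+O(s^2)$ be holomorphic with $S(s)=\bar s$ on $\Gamma$, and put $f=\bar s-S$. Each of $f$ and $\bar f$ generates the ideal of real analytic germs vanishing on $\Gamma$. Taylor's formula in $s_2$ gives
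\[
k_0=u|f|^2+k_1(s_1),\qquad u(0)=\tfrac12,
\]
where $k_1\geq0$ is the restriction of $k_0$ to $\Gamma$. Either $k_1=s_1^{2N}k_2(s_1)$ with $N\geq2$ and $k_2(0)>0$, or $k_1\equiv0$, in which case we set $N=\infty$.

Suppose $w_1=ct^\nu+\cdots$ with $c\ne0$. Then $M\nmid\nu$. Let $t\to0$ with $t^M\in\Gamma$, along the directions $1$ and $e^{i\pi/M}$. If $\nu<2MN$, then \eqref{average} gives $\Im c=\Im(ce^{i\pi\nu/M})=0$, so $M\mid\nu$. This contradiction shows $\nu>2MN$.

If $N=\infty$ we conclude that $w_1=0$, so $M=1$ by injectivity and $k=u|f|^2$. The function $\partial_sk$ is $\bar s$ minus a holomorphic function and it vanishes on $\Gamma$, so it equals $f$. This is (2).

If $N<\infty$, then $w_1=\epsilon(t)s^{2N}$ with $\epsilon(0)=0$. Modulo $f$, the germs $s_1,s,\bar s$ agree up to units with value $1$. Hence
\[
s_1^N=e_1s^N+e_2f,\qquad s^N=e_3\bar s^N+e_4\bar f
\]
with real analytic $e_j$, where $e_1(0)=1$, and $e_2(0)=0$ because $N\geq2$. The first formula gives $k_0=\bff^*H_0\bff$ with $H_0(0)=\diag(\frac12,k_2(0))$. The second gives $\Im w_1=\bff^*H_1\bff$ with $H_1(0)=0$. Take $H=H_0-H_1$.
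\end{proof}

\subsection{Infinitely many boundary zeros}

\begin{prop}\label{selfpolar}
Let $p$ be irreducible and stable with infinitely many boundary zeros, and let $\gamma:X\to\PP^2$ be the normalization of its projective zero curve. Then $\gamma^{\#}=\gamma\circ\sigma$ for an antiholomorphic involution $\sigma$ of $X$. The fixed set of $\sigma$ is $\gamma^{-1}(\partial\B_2)$, and all of its points are of curve type.
\end{prop}

\begin{proof}
A line avoiding the ball meets the sphere at most once, so $\deg p\geq2$. By biduality, $\gamma^{\#}$ is an antiholomorphic birational parametrization of an irreducible algebraic curve. By \eqref{sharp} it agrees with $\gamma$ on the infinite set $\gamma^{-1}(\partial\B_2)$. The two image curves therefore coincide, and $\gamma^{\#}=\gamma\circ\sigma$ for an antiholomorphic automorphism $\sigma$. Since $\gamma$ is injective off a finite set, $\sigma$ fixes all but finitely many points of $\gamma^{-1}(\partial\B_2)$. Hence $\sigma^2$ is the identity. At a fixed point, $[\gamma,\gamma^{\#}]=0$ gives $k=0$.

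It remains to exclude zeros of isolated type, since a zero of curve type is a limit of fixed points. The map $\gamma^{\#}$ avoids the ball, so near an isolated zero \eqref{sharp} gives $|\nabla_s\sqrt k|\geq1$ for $s\ne0$. As $w\not\equiv0$, there is an arbitrarily small $t_0$ with $\Im w(t_0)>0$. With $s_0=t_0^M$ we have $\sqrt{k(t_0)}<\theta|s_0|$ for some $\theta<1$. Regard $k$ as a function on the disk $|s-s_0|\le|s_0|$, using the branch of $s^{1/M}$ through $t_0$. The function $\sqrt k+\theta|s-s_0|$ is smaller at the center than on the boundary. At an interior minimum we get $|\nabla_s\sqrt k|\le\theta$, a contradiction.
\end{proof}

\section{A sum of squares formula on the zero curve}\label{sec:sos}

Let $p$ be irreducible and stable with $p(0)=1$, and let $\gamma:X\to\PP^2$ be the normalization of its zero curve. Let $E$ be the pullback of the line at infinity. We write $\cL(D)$ for the Riemann--Roch space of a divisor $D$, and put
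\[
V_r=\cL(rE),\qquad \cF=\bigcup_rV_r .
\]
Then $z_1,z_2\in V_1$, and $\cF$ is the coordinate ring of the smooth affine curve $X\setminus E$. For a finite-dimensional space $V$ of functions, $\|V\|^2$ denotes $\sum|f_i|^2$ over a fixed basis. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\deg D_1,\deg D_2>2\,\mathrm{genus}(X)$, then the $D_j$ are very ample and $\cL(D_1)\cL(D_2)$ spans $\cL(D_1+D_2)$ \cite[Theorem 6]{Mum}.
\item[(F2)] For large $r$, $z_1V_{r-1}+z_2V_{r-1}=V_r$. This follows from the Koszul sequence, because $Z_1$ and $Z_2$ have no common zero on the curve.
\item[(F3)] For large $r$, the $\C[z_1,z_2]$-module $\cF$ is generated by $V_{r-1}$, and the relations are generated by those of degree at most one. Indeed, high truncations of the finitely generated graded module $\bigoplus_j V_j$ have linear presentations \cite{EG}, and we may set $Z_0=1$.
\end{enumerate}

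For $\xi=(\xi_1,\xi_2)$ write $z\cdot\xi=z_1\xi_1+z_2\xi_2$. The normal fields on $X\setminus E$ are the fields $\eta_\xi=\overline{(z\cdot\xi,\xi_1,\xi_2)}$ with $\xi$ holomorphic. If $v=(\xi^1,\dots,\xi^m,b)$ with $b$ a $\C^n$-valued function, then
\begin{equation}\label{defect}
\|\Delta(z)v\|^2-\|v\|^2=(|z|^2-1)\|b\|^2-\sum_i[\eta_{\xi^i}] .
\end{equation}
So columns detect the points of the curve, and rows detect lines through those points. Both will be needed at a boundary zero.

\begin{prop}\label{sos}
For arbitrarily large $r$ there are vectors $v=(\xi^1,\dots,\xi^m,b)$ and $c$ such that $v$, $\Delta(z)v$ and $c$ have entries in $V_r$, the entries of $b$ span $V_{r-1}$, and
\begin{equation}\label{sosformula}
\|\Delta(z)v\|^2-\|v\|^2=\|c\|^2\quad\text{on }X\setminus E .
\end{equation}
If $p$ has finitely many boundary zeros, there is an effective divisor $D$ supported on $\gamma^{-1}(\partial\B_2)$ for which we can also arrange the following.
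\begin{enumerate}
\item[(a)] The entries of $c$ span $\cL(rE-D)$.
\item[(b)] The span of the $\xi^i$ contains $W\xi$. Here $W$ is a subspace of $\cF$ that maps onto the quotient of $\cF$ by the ideal of $D$, and $\xi\in\cF^2$ is a nonzero multiple of $\bar z$ at each point of $D$.
\end{enumerate}
\end{prop}

The proof rests on a local-global principle.

\begin{lemma}\label{localglobal}
Let $\deg(rE)>2\,\mathrm{genus}(X)$ and $\rho=\|V_r\|^2$. Let $F_0,\dots,F_J$ be real-valued linear combinations of products $f\bar g$ with $f,g\in V_r$. Suppose that near each point of $X$ there are positive real analytic functions $u_j$ with $\sum u_jF_j/\rho=0$. Then for all large $\ell$ there are vectors $a_j$, each with entries spanning $V_{\ell r}$, such that $\sum\|a_j\|^2F_j=0$.
\end{lemma}

\begin{proof}
Let $\cA$ be the real algebra of functions on $X$ generated by the real and imaginary parts of the quotients $f\bar g/\rho$. Its complexification is the coordinate ring of the smooth affine surface $(X\times\bar X)\setminus\{\rho=0\}$, through the Segre embedding. So the completion of $\cA$ at $x\in X$ is the ring of real formal power series at $x$, and it is flat over $\cA$.

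By flatness, the given relation at $x$ is a combination, with power series coefficients, of relations among the $F_j/\rho$ over $\cA$. Replace these coefficients by their constant terms. This gives a relation with all $u_j\in\cA$ and $u_j(x)>0$. Patch finitely many such relations with a partition of unity, and approximate the partition uniformly by elements of $\cA$ using the Stone--Weierstrass theorem. We obtain a relation with all $u_j\in\cA$ positive on $X$.

Let $\mathbf{y}$ be the vector of basis elements of $V_r$. Then $u_j=P_j(\mathbf y,\bar{\mathbf y})/\rho^{\ell_0}$, where $P_j$ is a real polynomial of bidegree $(\ell_0,\ell_0)$ that is positive on the cone over $X$. We may take $\ell_0$ so large that $X$ is cut out by forms of degree $\ell_0$. Adding a large multiple of the sum of their squared moduli makes $P_j$ positive everywhere off the origin. Quillen's theorem \cite{Quillen} states that for such a polynomial, $|\mathbf y|^{2(\ell-\ell_0)}P_j$ has a positive definite coefficient matrix for all large $\ell$. Hence $\rho^\ell u_j=\|a_j\|^2$, where the entries of $a_j$ span the image of the forms of degree $\ell$. This image is $V_{\ell r}$ by (F1).
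\end{proof}

\begin{proof}[Proof of Proposition \ref{sos}]
Take $r$ large and put $F_0=(|z|^2-1)\|V_{r-1}\|^2$. Near every point of $X$, including those of $E$, the function $F_0/\rho$ is a positive multiple of $k$.

\emph{Infinitely many boundary zeros.} Represent the holomorphic map $\overline{\gamma^{\#}}$ by a triple $\phi$ of meromorphic functions, and let $-E'$ be the minimum of their divisors. As $f$ runs over a basis of $\cL(rE-E')$, the triples $f\phi$ have entries in $V_r$ and are of the form $\overline{\eta_\xi}$. Let $F_1=-\sum[\eta_\xi]$, summed over these. Then $F_1/\rho$ is locally a negative multiple of $[\gamma^{\#}]$. By Proposition \ref{selfpolar}, $[\gamma^{\#}]$ is positive wherever $k$ is. At the zeros of $k$, Lemma \ref{local}(2) and \eqref{sharp} give $[\gamma^{\#}]=(1/u-1)k$ with $u(0)=\frac12$. So Lemma \ref{localglobal} applies to $F_0,F_1$. By \eqref{defect} and (F1), it gives \eqref{sosformula} with $c=0$ and with $(\ell+1)r$ in place of $r$.

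\emph{Finitely many boundary zeros.} Every zero of $k$ is of isolated type. Let $D$ have multiplicity $MN$ at each zero, with the data of Lemma \ref{local}(1). Near such a point, $\xi\mapsto(\alpha,\beta)$ is an isomorphism of free modules over the holomorphic germs. Elements of $\cF$ have arbitrary jets at finitely many points. So we can choose $\xi^{(1)},\xi^{(2)},\xi^{(3)}\in\cF^2$ whose normal fields $\eta_j$ satisfy, at every zero of $k$,
\[
\beta_j=\alpha_jS-\delta_js^N,\qquad \alpha_j(0)=1,\qquad \delta_j(0)=\sqrt h\,e^{2\pi ij/3},
\]
with $\delta_j$ holomorphic. Let $e_j$ be the row $(\alpha_j,\delta_j)$. By \eqref{normal},
\[
[\eta_j]=|e_j\bff|^2-|\alpha_j|^2k .
\]
Near $t=0$, the three matrices $e_j^*e_j$ and $\diag(0,1)$ form a basis of the Hermitian $2\times2$ matrices. The coordinates $u_1,\dots,u_4$ of $H$ in this basis are real analytic, with values $\frac16,\frac16,\frac16,\frac h2$ at $0$. So $k=\sum_{j\le3} u_j|e_j\bff|^2+u_4|s|^{2N}$, that is,
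\begin{equation}\label{localrelation}
\Big(1-\sum_{j=1}^3u_j|\alpha_j|^2\Big)k=\sum_{j=1}^3u_j[\eta_j]+u_4|s|^{2N}.
\end{equation}
The coefficient on the left equals $\frac12$ at $0$.

Increase $r$ so that each $\bar\eta_j$ has entries in $V_r$ and $\deg(rE-D)>2\,\mathrm{genus}(X)$. Put $F_j=-[\eta_j]$ for $j=1,2,3$, and $F_4=-\|\cL(rE-D)\|^2$. At the zeros of $k$, \eqref{localrelation} is the relation required in Lemma \ref{localglobal}. At any other point $F_0/\rho>0>F_4/\rho$, so we can take $u_1=u_2=u_3=1$, take $u_4$ to be a large constant, and solve for $u_0>0$.

The lemma and \eqref{defect} now give \eqref{sosformula}, again with $(\ell+1)r$ in place of $r$. The spanning properties of $b$ and $c$ follow from (F1). For (b) take $W=V_{\ell r}$ and $\xi=\xi^{(1)}$. At a point of $D$ we have $\alpha_1=1$ and $\beta_1=0$, so $\eta_1$ is a nonzero multiple of $(1,z_1,z_2)$ there.
\end{proof}

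\section{Determinantal formulas}\label{sec:det}

\detthm*

Sufficiency is clear. Products of determinants correspond to direct sums, so for necessity we may assume that $p$ is irreducible. We keep the notation of Section \ref{sec:sos} and write $\mathcal P=\C[z_1,z_2]$. We shall use Seshadri's theorem \cite{Ses} that finitely generated projective $\mathcal P$-modules are free.

\subsection{The lurking contraction}\label{sec:lurk}
Take $v$ and $c$ from Proposition \ref{sos}, with $r$ large enough for (F2) and (F3). Write $\Delta v$ for the vector of functions $\Delta(z)v$. A functional $\lambda\in V_r^*$ acts on such vectors entrywise. Polarizing \eqref{sosformula} gives
\begin{equation}\label{polarized}
\|\lambda(\Delta v)\|^2-\|\lambda(v)\|^2=\|\lambda(c)\|^2 .
\end{equation}
Let $\cS=\{\lambda(\Delta v):\lambda\in V_r^*\}$, and let $Q$ be the orthogonal projection onto $\cS^\perp$. By \eqref{polarized}, there is a contraction $K_0$ with $K_0\lambda(\Delta v)=\lambda(v)$ and $K_0Q=0$. Put
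\[
L_0(z)=I-K_0\Delta(z),\qquad C_0(z)=Q\Delta(z).
\]

The entries of $v$ generate $\cF$ as a $\mathcal P$-module. Let $\mathcal R$ be the module of their relations, written as rows. The module $\cF$ is torsion-free over $\mathcal P/(p)$, so it has projective dimension one. Thus $\mathcal R$ is free, and a basis forms the rows of a square matrix $F(z)$. Since $\cF$ has generic rank one over $\mathcal P/(p)$, we can normalize so that $\det F=p$.

\begin{lemma}\label{rows}
The rows of $L_0$ and $C_0$ generate $\mathcal R$.
\end{lemma}

\begin{proof}
These rows annihilate $v$, so they generate a submodule $\mathcal R_0\subset\mathcal R$. Consider a relation $\beta+\alpha\Delta(z)$, where $\alpha,\beta$ are constant rows. It equals $\beta L_0+(\beta K_0+\alpha)\Delta$. The row $\beta K_0+\alpha$ then annihilates $\cS$, so it is unchanged by right multiplication by $Q$. Hence the relation lies in $\mathcal R_0$.

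By (F2), relations of this form express every entry of every $\xi^i$ in terms of the entries of $z_1b$ and $z_2b$. So modulo $\mathcal R_0$, each element of $\mathcal R$ is a relation among the entries of $b$. By (F3), those are generated by relations of degree at most one, which again have the above form.
\end{proof}

It follows that $L_0=LF$ and $C_0=CF$ for polynomial matrices $L,C$, and that $\binom LC$ has a polynomial left inverse. With $q=\det L$ we have
\[
pq=\det(I-K_0\Delta(z)).
\]

We claim that $q$ has no zeros in $\overline{\B_2}$. This is clear in the open ball. Let $|\zeta|=1$ and $\mu=\dim\ker L_0(\zeta)$. A contraction has no nontrivial Jordan block for the eigenvalue $1$, so $\det L_0(\tau\zeta)$ vanishes at $\tau=1$ to order exactly $\mu$. If $L_0(\zeta)u=0$, then
\[
\|u\|\le\|(I-Q)\Delta(\zeta)u\|\le\|\Delta(\zeta)u\|\le\|u\|,
\]
so $C_0(\zeta)u=0$. Lemma \ref{rows} then gives $F(\zeta)u=0$. Hence $\det F(\tau\zeta)$ vanishes to order at least $\mu$, and $q(\zeta)\neq0$. This proves the first assertion of Theorem \ref{detthm}.

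\subsection{Removing the extra factor}
Now assume that $p$ has finitely many boundary zeros. Put $B=(I-K_0K_0^*)^{1/2}$. We shall modify $K_0$ on $\cS^\perp$, with values in the range of $B$. The next lemma shows that this leaves enough freedom.

\begin{lemma}\label{fullrank}
The matrix $\begin{pmatrix}L(\zeta)&B\end{pmatrix}$ is surjective for every $\zeta\in\C^2$.
\end{lemma}

\begin{proof}
For $|\zeta|\le1$, $L(\zeta)$ is invertible. Let $|\zeta|>1$ and suppose that $y^*L(\zeta)=0$ and $By=0$. Then $K_0K_0^*y=y$. The vector $K_0^*y$ lies in $\cS$, say $K_0^*y=\lambda(\Delta v)$. So $y=\lambda(v)$, and \eqref{polarized} gives $\lambda(c)=0$. By Proposition \ref{sos}(a), $\lambda$ annihilates $\cL(rE-D)$.

Also $y^*L_0(\zeta)=0$, that is, $\lambda(v)=\Delta(\zeta)^*\lambda(\Delta v)$. In particular $\lambda(\xi^i)=\lambda(z\cdot\xi^i)\bar\zeta$ for all $i$. By Proposition \ref{sos}(b), $\lambda$ annihilates $W\phi_1+W\phi_2$, where $\phi_j=\xi_j-\bar\zeta_j\,(z\cdot\xi)$. At a point of $D$, the pair $(\phi_1,\phi_2)$ is a nonzero multiple of $\bar z-\bar\zeta\ne0$. So $W\phi_1+W\phi_2$ and $\cL(rE-D)$ together span $V_r$. Therefore $\lambda=0$ and $y=0$.
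\end{proof}

Fix $\varrho>1$ such that $\det L$ has no zeros on $\varrho\overline{\B_2}$. In the next lemma a hat denotes the direct sum with $I_N$.

\begin{lemma}\label{feedback}
For every $\epsilon>0$ there are $N$ and a matrix polynomial $\Phi$ such that $\|\Phi\|<\epsilon$ on $\varrho\B_2$ and $\det(\hat L-\hat B\Phi\hat C)$ is a nonzero constant.
\end{lemma}

\begin{proof}
By Lemma \ref{fullrank}, $\begin{pmatrix}L&-B\end{pmatrix}$ is a split surjection of free modules, so its kernel is free. Let the columns of $\binom YP$ be a basis of the kernel. Then $LY=BP$, the matrix $P$ is square, and $\binom YP$ is injective at every point. The matrix $B$ induces an isomorphism from the cokernel of $P$ onto that of $L$. So $\det P$ is a nonzero constant times $\det L$. Put $G=CY$. Since $L^{-1}B=YP^{-1}$,
\[
\det(\hat L-\hat B\Phi\hat C)=\det L\,\det(I-\Phi\hat G\hat P^{-1})=\mathrm{const}\cdot\det(\hat P-\Phi\hat G).
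\]

The matrix $\binom PG$ is injective at every point. Indeed, if $Pu=Gu=0$, then $LYu=CYu=0$, so $Yu=0$ and $u=0$. By Seshadri's theorem we can complete $\binom{P}{\delta G}$, for a small fixed $\delta>0$, to a square polynomial matrix of determinant one. Adding an identity block gives, for every large $N$, a matrix
\[
U=\begin{pmatrix}P&U_{12}\\ \delta JG&U_{22}\end{pmatrix},\qquad\det U=1,
\]
where $U_{22}$ is $N\times N$ and $J=\binom I0$.

On a neighborhood of $\varrho\overline{\B_2}$ define the holomorphic functions
\[
\theta=\exp\big(-\tfrac1N\log\det P\big),\qquad
\Theta=\theta\,(U_{22}-\delta JGP^{-1}U_{12})^{-1},\qquad
\Psi=-P^{-1}U_{12}\Theta .
\]
Then $\det\Theta=1$ and
\begin{equation}\label{target}
U\begin{pmatrix}I&\Psi\\0&\Theta\end{pmatrix}=\begin{pmatrix}P&0\\ \delta JG&\theta I_N\end{pmatrix}.
\end{equation}
Fix $N$ so large that $\theta$ is uniformly close to $1$.

Using the path $\Theta(\tau z)$, $0\le\tau\le1$, write $\Theta$ as a product of a constant matrix and matrices uniformly close to the identity, all of determinant one. By Gaussian elimination, each factor is a product of elementary matrices with holomorphic entries. Approximating those entries by polynomials shows that $\Theta$ is a uniform limit of polynomial matrices of determinant one. Approximate $\Psi$ by polynomials as well. The left side of \eqref{target} then becomes a polynomial matrix of determinant one, equal to
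\[
\begin{pmatrix}P&-\Phi_{12}\\ \delta JG&I-\Phi_{22}\end{pmatrix}=\hat P-\Phi\hat G,
\qquad \Phi=\begin{pmatrix}0&\Phi_{12}\\-\delta J&\Phi_{22}\end{pmatrix},
\]
and every block of $\Phi$ is as small as we like.
\end{proof}

\begin{lemma}\label{realize}
There is $\epsilon>0$, depending only on $\varrho$, such that every matrix polynomial $\Phi$ with $\|\Phi\|<\epsilon$ on $\varrho\B_2$ has the form
\[
\Phi=T_{11}+T_{12}\Gamma(I-T_{22}\Gamma)^{-1}T_{21}.
\]
Here $T=(T_{ij})$ is a contraction, $\Gamma(z)$ is a direct sum of copies of the column $z$, and $\det(I-T_{22}\Gamma)\equiv1$.
\end{lemma}

\begin{proof}
Write the homogeneous parts as $\Phi_j(z)u=A_j(u\otimes z^{\otimes j})$ for $0\le j\le d$, with $A_j$ symmetric in the tensor factors. Then $A_jA_j^*$ is $j+1$ times the mean of $\Phi_j\Phi_j^*$ over the sphere. So $\|A_j\|\le\epsilon\sqrt{j+1}\,\varrho^{-j}$. Fix $\kappa$ with $\varrho^{-1}<\kappa<1$ and define
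\[
T(u;y_1,\dots,y_d)=\Big(A_0u+\sum_{j\geq1}\kappa^{-j}A_jy_j;\ \kappa u,\kappa y_1,\dots,\kappa y_{d-1}\Big),
\]
with $\Gamma(z)(x_0,\dots,x_{d-1})=(x_0\otimes z,\dots,x_{d-1}\otimes z)$. The transfer function is $\Phi$, and $T_{22}\Gamma$ is nilpotent. Finally,
\[
\|T\|^2\le\kappa^2+\epsilon^2\sum_j(j+1)(\kappa\varrho)^{-2j}\le1
\]
for small $\epsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{detthm}]
Take $\Phi$ from Lemma \ref{feedback}, small enough for Lemma \ref{realize}. Let $K_0'=K_0\oplus0_N$ and
\[
K_1=(K_0'\oplus0)+(\hat B\oplus I)\,T\,(\hat Q\oplus I).
\]
Since $K_0'\hat Q=0$ and $K_0'K_0'^*+\hat B^2=I$, we have $K_1K_1^*\le I$. Taking a Schur complement,
\[
\det\big(I-K_1(\hat\Delta\oplus\Gamma)\big)=\det\big(I-(K_0'+\hat B\Phi\hat Q)\hat\Delta\big)
=\det(\hat L-\hat B\Phi\hat C)\det F .
\]
The right side is a nonzero constant times $p$.

It remains to remove the block $I_N$ from $\hat\Delta$. Reorder the blocks so that $\hat\Delta\oplus\Gamma=\Delta_1\oplus I_N$, where $\Delta_1$ consists of rows and columns, and write $K_1=(K_{ij})$ accordingly. Setting $z=0$ shows that $I-K_{22}$ is invertible and that its determinant is the constant above. With
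\[
K=K_{11}+K_{12}(I-K_{22})^{-1}K_{21},
\]
another Schur complement gives $p=\det(I-K\Delta_1(z))$. If $y=(I-K_{22})^{-1}K_{21}u$, then $K_1(u,y)=(Ku,y)$. Hence $\|Ku\|\le\|u\|$.
\end{proof}

\subsection{Limits of the theorem}\label{sec:limits}
Both examples use the following observation. Suppose $|z|=1$ and $K\Delta(z)v=v$ for a contraction $K$. Then $\|\Delta(z)v\|=\|v\|$, so each $\xi^i$ is a multiple of $\bar z$. Moreover $K^*v=\Delta(z)v$ and $\Delta(z)^*\Delta(z)v=v$. For a second such pair $(z',v')$ it follows that
\begin{equation}\label{isometric}
\langle\Delta(z)v,\Delta(z')v'\rangle=\langle v,v'\rangle .
\end{equation}

\begin{example}\label{ex:cubic}
(The factor $q$ can be necessary.) The zero curve of $1-\frac{3\sqrt3}2z_1^2z_2$ is parametrized by $\gamma(t)=(t^2,\sqrt{2/3}\,t^3,\sqrt{1/3})$, and $\gamma(\infty)$ is a smooth point. Apply an automorphism of the ball so that $\gamma(0)$ and $\gamma(\infty)$ both lie in $\C^2$, and let $p$ be the resulting cubic. Put $\phi(t)=t^3\overline{\gamma(1/\bar t)}$ and $u=t\bar t'$. Then
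\[
[\gamma(t),\gamma(t')]=\tfrac13(u-1)^2(2u+1),\qquad
[\phi(t),\phi(t')]=\tfrac13(u-1)^2(u+2).
\]
In particular $p$ is stable, and it vanishes on the sphere for $|t|=1$.

Suppose $p=\det(I-K\Delta)$. By the observation, there is a null vector along the curve of the form $v(t)=(a\otimes(\phi_1,\phi_2),\gamma_0b)$, where $(a,b)$ is a vector polynomial without zeros, say of degree $e$. By \eqref{isometric},
\[
(2u+1)\langle b(t),b(t')\rangle=(u+2)\langle a(t),a(t')\rangle .
\]
So the two inner products are divisible by $u+2$ and $2u+1$ respectively, and neither contains the monomial $t^e$. In terms of coefficients, $\langle a_e,a_0\rangle=\langle b_e,b_0\rangle=0$.

At $\zeta=\gamma(\infty)$, the matrix $I-K\Delta(\zeta)$ has the right null vector $v_\infty\neq0$, the leading coefficient of $v$. It also has the left null vector $v(0)^*\ne0$, because $v(1/\bar t)^*(I-K\Delta(z(t)))$ vanishes on $\T$ and hence identically. So its adjugate is a multiple of $v_\infty v(0)^*$. For any $y\in\C^2$, the number
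\[
v(0)^*K\Delta(y)v_\infty=\langle\Delta(y)v_\infty,(\Delta v)(0)\rangle
\]
is a combination of $\langle a_e,a_0\rangle$ and $\langle b_e,b_0\rangle$, so it is zero. Thus $\nabla p(\zeta)=0$, a contradiction.

For $0<\tau<1$ the cubic $p(\tau z)$ does have a formula with $q=1$. By compactness, its size must tend to infinity as $\tau\to1$. $\diamondsuit$
\end{example}

\begin{example}\label{ex:three}
(Three variables.) Suppose that $p=1-3\sqrt3z_1z_2z_3$ divides $\det(I-K\Delta(z))$, where $K$ is a contraction and $\Delta$ consists of rows and columns of length three. Choose a polynomial null vector $v(z)$ on the zero surface that is not identically zero there. The boundary zeros form a Zariski dense torus in this surface, so $v(z')\neq0$ at one of them. On the torus $v=(a\otimes\bar z,b)$ with $a,b$ real analytic, and \eqref{isometric} reads
\[
\langle a(z),a(z')\rangle\,\overline{(1-\langle z,z'\rangle)}=\langle b(z),b(z')\rangle\,(1-\langle z,z'\rangle).
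\]
For $z_j=z_j'e^{i\theta_j}$ with $\sum\theta_j=0$,
\[
6(1-\langle z,z'\rangle)=\textstyle\sum\theta_j^2+i\theta_1\theta_2\theta_3+O(|\theta|^4).
\]
The terms of order two give $\|a(z')\|=\|b(z')\|$, and this number is nonzero. The terms of order three then show that $\sum\theta_j^2$ divides $\theta_1\theta_2\theta_3$ on the plane $\sum\theta_j=0$, which is false. $\diamondsuit$
\end{example}

\section{Polynomials with a curve of boundary zeros}\label{sec:curve}

\curvethm*

Fix $(X,\sigma,R)$ and let $\Omega=X\setminus\Lambda$. We identify a conformal metric with its density in a local coordinate $t$, and write $\partial=\partial/\partial t$. Near $\Lambda$ we use coordinates with $\sigma t=\bar t$, and put $y=\Im t$.

\subsection{The metric of a model}\label{sec:metric}
Let $\gamma$ be a model. It does not lie in a line, since it meets the sphere along an arc. By \eqref{sharp}, the antiholomorphic maps $\gamma^{\#}$ and $\gamma\circ\sigma$ agree on $\Lambda$, so they agree nearby. By continuation, $\gamma^{\#}$ is everywhere a branch of $\gamma\circ\sigma$. The metric
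\[
\omega=-\ddb\log[\gamma]
\]
is single-valued on $\Omega$.

Using the cross product, write locally $\gamma\times\gamma'=W_1\phi$ and $\phi\times\phi'=W_2\gamma$, with $\phi$ non-vanishing. The holomorphic functions $W_1,W_2$ have divisors $R$ and $\sigma R$. The functions $h_1=[\gamma]$ and $h_2=[\phi]=[\gamma^{\#}]$ are positive on $\Omega$. The identity $[Z][Z']-|[Z,Z']|^2=-[Z\times Z']$ gives the Pl\"ucker formulas
\begin{equation}\label{plucker}
\omega=|W_1|^2\frac{h_2}{h_1^2},\qquad \sigma^*\omega=-\ddb\log h_2=|W_2|^2\frac{h_1}{h_2^2}.
\end{equation}
Near $\Lambda$, Lemma \ref{local}(2) shows that $h_1$ is a positive multiple of $y^2$. So $\omega$ has the following properties.
\begin{enumerate}
\item[(T1)] Locally on $\Omega$, $\omega$ is $|W_1|^2$ times a smooth positive function.
\item[(T2)] $\ddb\log\omega=2\omega-\sigma^*\omega$ off $R$.
\item[(T3)] $\omega=(1+O(y))/(2y^2)$ near $\Lambda$.
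\end{enumerate}

The metric determines the map, by Calabi's argument \cite{Calabi}. Suppose $\gamma,\tilde\gamma$ give the same metric on a small disk in $\Omega$ and neither lies in a line. After rescaling a lift we have $[\gamma]=[\tilde\gamma]$. Polarization then shows that $\tilde\gamma=U\gamma$ for a linear map $U$ preserving the form.

\begin{prop}\label{toda}
There is exactly one $\omega$ satisfying (T1)--(T3).
\end{prop}

\begin{proof}
\emph{Uniqueness.} Given two solutions, $\varphi=\log(\tilde\omega/\omega)$ is smooth on $\Omega$ and tends to $0$ at $\Lambda$. Put $u=\frac13(2\varphi+\varphi\circ\sigma)$, so that $\varphi=2u-u\circ\sigma$. By (T2),
\[
\ddb u=\tilde\omega-\omega=\omega\,(e^{2u-u\circ\sigma}-1).
\]
Near a point where $u$ attains a positive global maximum we have $2u-u\circ\sigma>0$. So $u$ is subharmonic there, hence locally constant. The maximum set is then open and closed in $X$, which is impossible since $u=0$ on $\Lambda$. A negative minimum is excluded in the same way.

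\emph{Existence.} Let $\omega_0$ be the complete hyperbolic metric on $\Omega$ with $\ddb\log\omega_0=\omega_0$. It is $\sigma$-invariant, and it satisfies (T3) by the reflection principle. Let
\[
\beta=\exp\Big(-2\sum_{a\in R}G(\cdot,a)\Big),
\]
where $G$ is the Green function of $\Omega$, taken to be zero between different components. It suffices to solve
\begin{equation}\label{pde}
\ddb u=\omega_0\,(\beta e^{2u-u\circ\sigma}-1)\quad\text{on }\Omega,\qquad u=O(y),
\end{equation}
for then $\omega=\beta\omega_0e^{2u-u\circ\sigma}$ satisfies (T1)--(T3).

Fix a smooth $\sigma$-invariant metric $\omega_X$ on $X$. Let $\psi$ solve $\ddb\psi=-\omega_X$ on $\Omega$, with $\psi=0$ on $\Lambda$. It is $\sigma$-invariant and comparable to $|y|$ near $\Lambda$. Since $\beta\le1$, the function $0$ is a subsolution of \eqref{pde}. For large $A$ the function $A\psi$ is a supersolution, that is,
\[
-A\omega_X\le\omega_0(\beta e^{A\psi}-1).
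\]
Indeed, on a fixed neighborhood of $\Lambda$ the right side is nonnegative, because $\log\beta=O(\psi)$. On the rest of $X$ it is at least $-\omega_0\geq-A\omega_X$.

On the domain $\{\psi>\epsilon\}$, start from $u_0=0$ and solve, with zero boundary values,
\[
(\mu\omega_X-\ddb)u_{j+1}=\mu\omega_Xu_j-\omega_0(\beta e^{2u_j-u_j\circ\sigma}-1).
\]
For a large constant $\mu$, the right side is order preserving on functions between $0$ and $A\psi$. So $u_j$ increases to a solution with $0\le u\le A\psi$. Interior elliptic estimates let us pass to a subsequential limit as $\epsilon\to0$.
\end{proof}

\subsection{From the metric to the curve}

\begin{prop}\label{develop}
Let $\omega$ satisfy (T1)--(T3). Near each point of $X$ there is a holomorphic map $\gamma$ into $\PP^2\setminus\B_2$, not contained in a line, that meets $\partial\B_2$ exactly on $\Lambda$, has ramification divisor $R$, and satisfies $-\ddb\log[\gamma]=\omega$ off $\Lambda$.
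\end{prop}

\begin{proof}
First work on a simply connected coordinate patch in $\Omega$. Write $\omega_1=\omega$ and $\omega_2=\sigma^*\omega$. Choose holomorphic $W_1,W_2$ with divisors $R,\sigma R$. Define smooth positive functions $h_1,h_2$ by
\[
\omega_1=|W_1|^2h_2/h_1^2,\qquad \omega_2=|W_2|^2h_1/h_2^2 .
\]
By (T2), $\ddb\log h_j=-\omega_j$. Put
\[
(\ell_0,\ell_1,\ell_2)=\tfrac12\big(\log h_1,\ \log(h_2/h_1),\ -\log h_2\big),\qquad
\mu_j=W_je^{\ell_j-\ell_{j-1}}\quad(j=1,2),
\]
and $\mu_0=\mu_3=0$. Then $|\mu_j|^2=\omega_j$ for $j=1,2$, and $2\ddb\ell_j=|\mu_j|^2-|\mu_{j+1}|^2$ for $j=0,1,2$. The last equations, together with $\bar\partial W_j=0$, are the integrability conditions for the linear system
\begin{equation}\label{frame}
\partial e_j=(\partial\ell_j)e_j+\mu_{j+1}e_{j+1},\qquad
\bar\partial e_j=-(\bar\partial\ell_j)e_j+\bar\mu_je_{j-1}.
\end{equation}
This system preserves the condition $([e_i,e_j])=\diag(1,-1,1)$. Take a solution $e_0,e_1,e_2$ in $\C^3$ satisfying that condition.

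The vector $\gamma=e^{\ell_0}e_0$ is holomorphic and $\eta=e^{-\ell_2}e_2$ is antiholomorphic. They satisfy $[\gamma]=h_1$, $[\eta]=h_2$ and
\begin{equation}\label{derivs}
\partial\gamma=(\partial\log h_1)\gamma+W_1e^{\ell_1}e_1,\qquad
\bar\partial\eta=(\bar\partial\log h_2)\eta+\overline{W_2}\,e^{-\ell_1}e_1 .
\end{equation}
Moreover $|\det(\gamma,\gamma',\gamma'')|=|W_1^2W_2|$. This proves the proposition at points of $\Omega$.

At a point of $\Lambda$, carry out the construction on a small upper half-disk, with $W_1=W_2=1$. By (T3), $h_j=2y^2e^{O(y)}$. Along vertical lines, \eqref{frame} is a system $\partial_ye=\mathcal Me$. The diagonal of $\mathcal M$ is purely imaginary. Its off-diagonal part is Hermitian, with norm $\sqrt{\omega_1+\omega_2}=1/y+O(1)$. Gronwall's inequality gives $|e_j|=O(1/y)$ on a smaller half-disk. So $\gamma$ and $\eta$ are bounded there.

The function $\log(h_j/2y^2)$ is $O(y)$ and its Laplacian is $O(1/y)$. By the interior gradient estimate, its gradient is bounded. Therefore, as $y\to0$,
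\[
y\,\partial\log h_1\to-i,\qquad y\,\bar\partial\log h_2\to i,\qquad h_2/h_1\to1 .
\]
At almost every real point, $\gamma$ and $\eta$ have nontangential limits. At such a point, $y\,\partial\gamma$ and $y\,\bar\partial\eta$ tend to $0$ vertically by Cauchy's estimate. Eliminating $e_1$ from \eqref{derivs} gives
\[
\partial\gamma-(\partial\log h_1)\gamma=\frac{h_2}{h_1}\big(\bar\partial\eta-(\bar\partial\log h_2)\eta\big).
\]
Multiply by $y$ and let $y\to0$. We find that $\gamma=-\eta$ almost everywhere on the real segment. By Morera's theorem, setting $\gamma(t)=-\eta(\bar t)$ for $y<0$ extends $\gamma$ holomorphically to a full disk.

The Wronskian of the extension has modulus one on the upper half-disk, so it is a nonzero constant. Thus $\gamma$ is non-vanishing and unramified. We have $[\gamma]=0$ on the real axis. Below it, $[\gamma](t)=h_2(\bar t)>0$, and the metric there is again $\omega$.
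\end{proof}

\begin{proof}[Proof of Theorem \ref{curvethm}]
Take $\omega$ from Proposition \ref{toda}. The metric determines the map, so the local maps of Proposition \ref{develop} differ on overlaps by automorphisms of the ball. They therefore continue along all paths in $X$ and define a model. Any other model has the same metric, by Section \ref{sec:metric} and Proposition \ref{toda}, so it differs from this one by an automorphism.

The image of a single-valued model is an irreducible algebraic curve that avoids the ball and meets the sphere in an infinite set. Conversely, Proposition \ref{selfpolar} shows that the normalization of such a curve is a model and that $\gamma^{\#}=\gamma\circ\sigma$.

For any single-valued model, $\gamma^{\#}=\gamma\circ\sigma$ shows that the dual map has the same degree $d$ as $\gamma$. Pl\"ucker's formula gives the degree of the dual map as $2d+2\,\mathrm{genus}(X)-2-\deg R$. Equating the two proves the degree formula.
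\end{proof}

\subsection{Rational curves}

\ratcor*

\begin{proof}
Every antiholomorphic involution of $\PP^1$ with fixed points is conjugate to reflection in $\T$, and every model on $\PP^1$ is single-valued. So all but the last assertion follow from Theorem \ref{curvethm} and the degree formula in its proof.

Factor $\gamma=\gamma_1\circ\pi$, where $\gamma_1$ is the normalization of the image. Both $\gamma$ and $\gamma_1$ are self-polar, so $\pi$ intertwines the two involutions. If $\deg\pi>1$, then the critical points of $\pi$ form a nonempty subset of $R$ that is invariant under reflection.
\end{proof}

The M\"obius maps preserving $\T$ form a three-dimensional group, which gives the count $2(d-2)-3$ in the introduction. This group is transitive on $\PP^1\setminus\T$. The degree formula excludes smooth cubics, so there is exactly one example in each of the degrees two and three. In particular, the polynomial $w+w^2-z^2$ of \cite{KPS} is equivalent to $w-z^2$. The equivalence is the automorphism $(z,w)\mapsto(z,w)/(1+w)$ of the Siegel half-space.

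\end{document}
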